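\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{{\mathcal W}}
\newcommand{\PM}{\mathcal P(M)}
\newcommand{\Ham}{\mathsf H}
\newcommand{\Geo}{\mathsf G}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
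\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large NEWTON'S LAW ON WASSERSTEIN SPACE AND SCHR\"ODINGER'S\\[2pt]
EQUATION WITHOUT SMOOTHNESS OR POSITIVITY}

{\def\thefootnote{}\footnotetext{December 2026. \textbf{Keywords} Schr\"odinger equation, optimal transport, Fisher information, Madelung equations, vacuum.}}

\bigskip
{\small\bf Abstract}

\bigskip
\begin{minipage}{15cm}
{\small Von Renesse showed that smooth positive solutions of Newton's law on Wasserstein space, with the Fisher information as potential, give solutions of the Schr\"odinger equation. We prove that the two equations are equivalent for curves with integrable metric slope and Sobolev velocity on any closed manifold. The densities are not assumed to be continuous or bounded, and they may vanish on any set which does not disconnect them. If the acceleration is defined by optimal transport maps, the Sobolev regularity of the velocity follows from the equation. Connectedness is not needed when the Lipschitz constant of the velocity is integrable in time. An example with Lipschitz constant $O(1/|t|)$ shows that in general it cannot be dropped, even at a single instant. The method also gives the equivalence of the Madelung and Schr\"odinger equations for $H^2$ wave functions with arbitrary non-separating zero sets.}
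\end{minipage}
\end{center}

\section{\normalsize\normalfont INTRODUCTION}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, and let $\PM$ be its space of probability measures with the quadratic Wasserstein distance $d_\W$. The calculus of OTTO \cite{Ot} and LOTT \cite{Lo} treats $\PM$ as a Riemannian manifold, so one may write down Newton's law
\begin{equation}\label{newton}
\nabla^\W_{\dot\mu}\dot\mu=-\nabla^\W F(\mu).
\end{equation}
VON RENESSE \cite{vR} considered the potential
\[
F(\mu)=\int V\,d\mu+\frac18 I(\mu),\qquad I(\rho\,dx)=4\int|\nabla\sqrt\rho|^2dx,
\]
where $V\in C^\infty(M)$ and $I$ is the Fisher information. His main theorem identifies smooth, strictly positive solutions of \eqref{newton} with solutions of the equations of MADELUNG \cite{Ma}. They are therefore of the form $|\Psi_t|^2dx$, where
\begin{equation}\label{schr}
i\partial_t\Psi=\Ham\Psi,\qquad \Ham=-\tfrac12\Delta+V .
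\end{equation}
(We put $\hbar=1$, which amounts to rescaling $t$ and $V$.) The computations in \cite{vR} are formal, and a rigorous theory is left there as a problem.

The geometric side has since been developed by FUSCA \cite{Fu} and KHESIN--MISIO\L EK--MODIN \cite{KMM}. The closest result to ours is that of KHESIN--MODIN \cite{KM}. They treat smooth wave functions whose zeros are noncritical, and they identify the quantization of circulation with a description of the image of a momentum map.

On the analytic side, finite energy solutions of \eqref{schr} give weak solutions of the Madelung equations, by GASSER--MARKOWICH \cite{GM} and ANTONELLI--MARCATI \cite{AM}. ANTONELLI--MARCATI--ZHENG \cite{AMZ1,AMZ2} and BIANCHINI \cite{Bi} construct wave functions from nonsmooth hydrodynamic data at a fixed time. This leaves open whether a \emph{given} nonsmooth trajectory comes from \eqref{schr}; see \cite{RP} for a review. General weak solutions are highly non-unique \cite{DFM}. Moreover, as WALLSTROM \cite{Wa2} and MARKOWICH--SIERRA \cite{MS} showed, uniqueness can be lost when the set $\{\rho_t>0\}$ falls apart, because the phase may then be shifted on one of the pieces.

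We show that for Newton's law this is the only obstruction. The force is understood through the metric slope of $F$, as in the theory of gradient flows \cite{AGS,GST}. Theorem \ref{main} states that \eqref{newton} and \eqref{schr} are equivalent for curves of connected measures with finite energy, integrable slope and square integrable velocity gradient. No continuity, upper bound or positivity of the density is assumed, and $M$ need not be simply connected. The acceleration can also be defined by second differences of optimal maps. Theorem \ref{metric} shows that a solution in this sense automatically has a square integrable velocity gradient.

Secondly, we examine the role of connectedness. On the regular curves of AMBROSIO--GIGLI \cite{AG,Gi}, for which $\int\Lip(v_t)\,dt<\infty$, Newton's law implies \eqref{schr} without it (theorem \ref{regular}). This fails for $\Lip(v_t)\le C/|t|$, even if the slope is bounded and the density is positive for all $t\ne0$ (theorem \ref{example}).

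Finally, velocities with vortices are not tangent to $\PM$, but our method applies to them as well. Theorem \ref{vortex} shows that a weak solution of the Madelung equations which stays connected, and which has wave functions in $H^2$, comes from a single solution of \eqref{schr}. This extends the equivalence of the two equations from the smooth, noncritical setting of \cite{KM} to the domain of $\Ham$, with no other condition on the zeros.

The main difficulty is that $\{\rho>0\}$ is merely a measurable set, so that the phase cannot be continued along paths. We show that $\rho$ is continuous on almost every plane spanned by time and one space coordinate. We then glue the phases found on these planes.

\section{\normalsize\normalfont EQUIVALENCE OF NEWTON'S LAW AND THE SCHR\"ODINGER EQUATION}

We write $\mu=\rho\,dx$, $R=\sqrt\rho$ and $Q=(0,T)\times M$, and put $I(\mu)=\infty$ unless $R\in H^1$. The appendix explains the tangent space $T_\mu\subset L^2(\mu)$, the velocity $v_t\in T_{\mu_t}$ of a curve, the slope $|\partial F|$, and differentiation on the set $\{R>0\}$. Quantities defined only on this set are extended by zero. Where the slope is finite, $F$ has a gradient in $L^2(\mu)$ (lemma \ref{slope}), namely
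\[
\nabla^\W F(\mu)=\nabla U,\qquad U=V-\frac{\Delta R}{2R}.
\]

A \emph{wave function} of a pair $(\mu,v)$ is a function $\psi\in H^1(M;\mathbb C)$ with $|\psi|^2=\rho$ and $\im(\bar\psi\nabla\psi)=\rho v$. A solution $\Psi\in C(\R;H^1)$ of \eqref{schr} \emph{represents} a curve $(\mu_t)$ if $\Psi_t$ is a wave function of $(\mu_t,v_t)$ for almost every $t$. Then $\mu_t=|\Psi_t|^2dx$ for every $t$.

A measure with $I(\mu)<\infty$ is \emph{connected} if $\one_AR\in H^1$ implies $\mu(A)\in\{0,1\}$. Equivalently, $\mu$ is not a proper mixture of two mutually singular measures of finite Fisher information. This is the usual notion of irreducibility. For continuous $\rho$ it says that $\{\rho>0\}$ is connected.

\begin{definition}
A curve $(\mu_t)_{0<t<T}$ has \emph{finite energy} if it is $d_\W$-Lipschitz and $\sup_tI(\mu_t)<\infty$. It is \emph{admissible} if in addition
\begin{gather}
\int_0^T|\partial F|(\mu_t)\,dt<\infty,\tag{A1}\label{A1}\\
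\rho_tv_t\in W^{1,1}\ \text{ for a.e. }t,\qquad\int_0^T\!\!\int|\nabla v_t|^2d\mu_t\,dt<\infty.\tag{A2}\label{A2}
\end{gather}
A finite energy curve with \eqref{A1} \emph{solves Newton's law} if, for all $\beta\in C_c^\infty(TM)$,
\begin{equation}
\frac d{dt}\int\beta(v_t)\,d\mu_t=\int\big(\Geo\beta(v_t)-\partial\beta(v_t)\cdot\nabla^\W F(\mu_t)\big)\,d\mu_t\tag{N}\label{N}
\end{equation}
in distributions on $(0,T)$. Here $\Geo$ generates the geodesic flow on $TM$, and $\partial\beta$ is the gradient along the fibres.
\end{definition}

Conditions \eqref{A1} and \eqref{A2} give a meaning to the terms in $\partial_tv+\nabla_vv=-\nabla^\W F(\mu)$, which is \eqref{newton} in the calculus of \cite{Lo}. We shall see that \eqref{N} is a weak form of this equation. It is the kinetic Bohmian equation of \cite{MPS,GHMS}; compare also \cite{AGa,FKS}. Smooth positive curves on $[0,T]$ are admissible and connected, so the setting of \cite{vR} is included.

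\begin{theorem}\label{main}
Let $(\mu_t)$ be an admissible curve such that every $\mu_t$ is connected. Then $(\mu_t)$ solves Newton's law if and only if it is represented by a solution $\Psi$ of the Schr\"odinger equation. This solution is unique up to a constant factor of modulus one. The ``if'' part holds without connectedness.
\end{theorem}

\begin{proof}
The proof uses lemma \ref{slices} and proposition \ref{glue}, which are proved in the next section.

\smallskip
\emph{Step 0: properties of admissible curves.} By lemma \ref{slope},
\begin{equation}\label{bounds}
\nabla R,\quad Rv,\quad R\nabla v,\quad\nabla^2R,\quad|\nabla R|^2/R,\quad RU\ \in L^2(Q),\qquad\rho\nabla U\in L^1(Q).
\end{equation}
Put $B=\frac12|v|^2+U$. Then $\rho B$ and $\rho\nabla B$ are integrable. The continuity equation gives $\partial_t\rho\in L^1(Q)$. We use the version of $\rho$ which is absolutely continuous in $t$ for almost every $x$. On $\{R>0\}$,
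\begin{equation}\label{Rt}
\partial_tR=-v\cdot\nabla R-\tfrac12R\dv v .
\end{equation}

By lemma \ref{lift}, for almost every $t$ there is a wave function $R\theta$ of $(\mu_t,v_t)$, with $|\theta|=1$ and $\nabla\theta=iv\theta$. Let $h$ be smooth and zero near $0$, with $h'$ and $h''$ bounded, and put $u=h(R)\theta$. By \eqref{bounds} and lemma \ref{lines}(i), $u\in H^1\cap W^{2,1}$ and
\begin{equation}\label{lapl}
\begin{split}
\nabla u&=\theta\,(h'\nabla R+ihv),\\
\Delta u&=\theta\,\big(h''|\nabla R|^2+h'\Delta R-h|v|^2+2ih'v\cdot\nabla R+ih\dv v\big).
\end{split}
\end{equation}
All terms are integrable over $Q$, because they vanish for small $R$. The Hessian of $u$ is symmetric, and hence so is $\nabla v$. Therefore $\nabla_vv+\nabla U=\nabla B$.

Next let $f=\sqrt{1+\rho}$. Then $|\nabla f|\le|\nabla R|$ and $|\nabla^2f|\le|\nabla^2R|+|\nabla R|^2/R$. Moreover
\[
\partial_tf=-c-\frac R{2f}\,R\dv v,\qquad c=\frac Rf\,v\cdot\nabla R,
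\]
and
\[
|\nabla c|+|c|\frac{|\nabla R|}R\le C\Big(|R\nabla v||\nabla R|+|Rv||\nabla^2R|+|Rv|\frac{|\nabla R|^2}R\Big)\in L^1(Q).
\]
By lemma \ref{lines}(ii), $|c|\in L^1(0,T;W^{1,1})$. Thus lemma \ref{slices} applies, and $\rho$ is continuous on almost every slice.

\smallskip
\emph{Step 1: equation \eqref{N} holds if and only if, for almost every $x$,}
\begin{equation}\label{euler}
\partial_tv(\cdot,x)=-\nabla B(\cdot,x)\quad\text{\emph{in distributions on }}\{t:\rho(t,x)>0\}.
\end{equation}
Multiplying $\beta$ by functions on $M$, we see that \eqref{N} is equivalent to
\begin{equation}\label{kinetic}
\partial_t\big(\rho\beta(v)\big)+\dv\big(\rho\beta(v)v\big)=\rho\big(\Geo\beta(v)-\partial\beta(v)\cdot\nabla U\big)
\end{equation}
for all $\beta$. By lemma \ref{lines}(i), the divergence equals $-\beta(v)\partial_t\rho+\rho\,(\Geo\beta(v)+\partial\beta(v)\cdot\nabla_vv)$. So \eqref{kinetic} reads
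\begin{equation}\label{renorm}
\partial_t\big(\rho\beta(v)\big)=\beta(v)\,\partial_t\rho-\rho\,\partial\beta(v)\cdot\nabla B,
\end{equation}
and the right side is in $L^1(Q)$.

If \eqref{renorm} holds, then for almost every $x$ we have $\partial_t\beta(v)=-\partial\beta(v)\cdot\nabla B$ on $\{\rho(\cdot,x)>0\}$. Take
\begin{equation}\label{betan}
\beta_n(p)=\zeta(|p|/n)\,p\cdot Z,
\end{equation}
where $\zeta\in C_c^\infty(\R)$ equals one near $0$, and $Z$ runs through finitely many smooth vector fields which span every tangent space. Dominated convergence gives \eqref{euler}. Conversely, assume \eqref{euler}. For almost every $x$, the function $\rho\beta(v)$ of $t$ then has a continuous version which vanishes where $\rho$ does and satisfies \eqref{renorm} elsewhere. By fact (AC) of the appendix, \eqref{renorm} holds on $(0,T)$.

\smallskip
\emph{Step 2: construction of the phase.} Assume \eqref{N}. By \eqref{euler} and Fubini's theorem, \eqref{closed} below holds on almost every slice. Proposition \ref{glue} then shows that, on an interval $J$ around any given time, the wave functions $R\theta$ can be chosen so that $\partial_t\theta=-iB\theta$. Hence $u=h(R)\theta$ satisfies
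\begin{equation}\label{ut}
\partial_tu=\theta\,(h'\partial_tR-ihB)\quad\text{in distributions.}
\end{equation}

\emph{Step 3: removal of the vacuum.} Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Take $h(r)=r\chi(r/\eps)$ and write $u_\eps=h(R)\theta$. By \eqref{Rt}, \eqref{lapl} and \eqref{ut},
\[
i\partial_tu_\eps-\Ham u_\eps=\frac\theta2\Big[\Big(h'-\frac hR\Big)(\Delta R-iR\dv v)+h''|\nabla R|^2\Big].
\]
The right side is bounded by
\[
C\,\one_{\{\eps\le R\le2\eps\}}\big(|\Delta R|+R|\dv v|+|\nabla R|^2/R\big),
\]
which tends to zero in $L^1$. So $R\theta\in L^\infty(J;H^1)$ solves \eqref{schr} in distributions. Expanding in eigenfunctions of $\Ham$, we see that it agrees for almost every $t\in J$ with a solution in $C(\R;H^1)$.

If two such intervals overlap, then at some time the two solutions are wave functions of the same pair. By lemma \ref{lift} they differ by a constant factor. Hence any one of them represents the whole curve. The same argument gives uniqueness.

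\smallskip
\emph{Step 4: the converse.} Let $\Psi=R\theta$ represent $(\mu_t)$. If $m\in H^1\cap L^\infty$ vanishes on $\{R\le2\eps\}$, then $\int\nabla\Psi\cdot\nabla m=\int\nabla u_\eps\cdot\nabla m=-\int m\,\Delta u_\eps$. By \eqref{Rt} and \eqref{lapl} this gives, for almost every $t$,
\[
\langle\partial_t\Psi,m\rangle=\langle-i\Ham\Psi,m\rangle=\int m\,\theta\,(\partial_tR-iRB)\,dx,
\]
with the bilinear pairing of $H^{-1}$ and $H^1$. For $h\in C_c^\infty(0,\infty)$ we have $h(R)\theta=g(\Psi)$ with $g\in C_c^\infty(\mathbb C\setminus\{0\})$. Since $\Psi\in L^2(0,T;H^1)$ and $\partial_t\Psi\in L^2(0,T;H^{-1})$, mollification in time justifies the chain rule for $\partial_tg(\Psi)$. It involves only multipliers $m$ of the above kind, and it gives \eqref{ut}.

Thus, for almost every $x$, $\partial_t\theta=-iB\theta$ on $\{\rho(\cdot,x)>0\}$. For $s<t$ in a set of full measure we obtain
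\[
\theta_t=\theta_s\exp\Big(-i\int_s^tB\,dr\Big)\quad\text{a.e. on }\Big\{x:\min_{[s,t]}\rho(\cdot,x)>0\Big\}.
\]
By continuity on slices, this set is open on almost every line, up to a null set, and $\int_s^t(|B|+|\nabla B|)\,dr$ is locally integrable there. Differentiating along lines gives $v_t=v_s-\int_s^t\nabla B\,dr$ almost everywhere on it. Letting $s$ run through a countable dense set, we get \eqref{euler} and hence \eqref{N}.
\end{proof}

The properties of the group $e^{-it\Ham}$ now carry over to Newton's law.

\begin{corollary}
Let $(\mu_t)$ be an admissible solution of Newton's law with all $\mu_t$ connected. Then $\frac12\|v_t\|_{L^2(\mu_t)}^2+F(\mu_t)$ is almost everywhere constant, and $t\mapsto(\rho_t,\rho_tv_t)$ has a version in $C([0,T];L^1)$. Two such solutions whose pairs $(\rho_t,\rho_tv_t)$ agree at one time coincide. If this pair has a smooth wave function at one time, then $\rho$ and $\rho v$ are smooth on $Q$.
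\end{corollary}

\begin{corollary}
Let $\Psi\in C(\R;H^2)$ be a normalized solution of \eqref{schr} and $\mu_t=|\Psi_t|^2dx$. Suppose that $\im(\nabla\Psi_t/\Psi_t)\in T_{\mu_t}$ for almost every $t\in(0,T)$ and that \eqref{A1} holds. Then $(\mu_t)$ is admissible and solves Newton's law.
\end{corollary}

\begin{proof}
The velocity is $v=\im(\nabla\Psi/\Psi)$, and only \eqref{A2} has to be checked. Clearly $\rho v\in W^{1,1}$. On $\{R>0\}$,
\[
\bar\theta\,\nabla^2\Psi=\nabla^2R-R\,v\otimes v+i\,(R\nabla v+\nabla R\otimes v+v\otimes\nabla R).
\]
The real part and lemma \ref{slope} give $R|v|^2\in L^2(Q)$. Since $2|\nabla R||v|\le|\nabla R|^2/R+R|v|^2$, the imaginary part gives $R\nabla v\in L^2(Q)$.
\end{proof}

\section{\normalsize\normalfont GLUING THE PHASES}

In this section $\rho\ge0$ satisfies $\rho,\partial_t\rho\in L^1(Q)$, and it is chosen absolutely continuous in $t$ for almost every $x$. A \emph{slice} is a set $(0,T)\times\ell$, where $\ell$ is a coordinate line as in the appendix. Its coordinates are $(t,z)$, and $v_z=v\cdot\partial_z$.

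\begin{lemma}\label{slices}
Suppose that $f=\sqrt{1+\rho}$ lies in $L^1(0,T;W^{2,1})$ and that $|\partial_tf|+|\nabla f|+|\nabla^2f|\le b+c$, with nonnegative $b\in L^2(Q)$ and $c\in L^1(0,T;W^{1,1})$. Then $\rho$ has a continuous version on almost every slice.
\end{lemma}

\begin{proof}
On almost every slice we have $f,b\in L^2$ and $c\in L^1_tW^{1,1}_z\subset L^1_tL^\infty_z$. For a smooth cutoff $\zeta$ on the slice it follows that $(\partial_t-\partial_z^2)(\zeta f)=g_1+g_2$, with compactly supported $g_1\in L^2$ and $g_2\in L^1_tL^\infty_z$. So $\zeta f$ is the space-time convolution of $g_1+g_2$ with the one-dimensional heat kernel $p$. As $\|p_t\|_{L^2}^2=Ct^{-1/2}$, the kernel is locally square integrable, and $p*g_1$ is continuous. The function $p_{t-r}*g_2(r,\cdot)$ is continuous in $(t,z)$ for $t>r$, and it is bounded by $\|g_2(r,\cdot)\|_\infty$. So $p*g_2$ is continuous by dominated convergence.
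\end{proof}

From now on we assume the conclusion of the lemma. For almost every $z$, the continuous version agrees with $\rho(t,z)$ for \emph{all} $t$, because both are continuous in $t$.

\begin{proposition}\label{glue}
Suppose that for every $t$ the measure $\mu_t=\rho_t\,dx\in\PM$ has finite Fisher information and is connected. Let $v$ and $B$ be measurable, with $\rho|v|^2,\rho B\in L^1(Q)$, and let $(\mu_t,v_t)$ have a wave function $\psi_t$ for almost every $t$. Assume that on almost every slice
\begin{equation}\label{closed}
\partial_tv_z+\partial_zB=0\quad\text{in distributions on }\{\rho>0\}.
\end{equation}
Then on an open interval around any given time there is a measurable $\theta$ with the following properties. For almost every $t$, $R_t\theta_t$ is a unimodular constant multiple of $\psi_t$. For almost every $x$, $\theta(\cdot,x)$ is locally absolutely continuous on $\{\rho(\cdot,x)>0\}$, and $\partial_t\theta=-iB\theta$ there.
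\end{proposition}

For a compact interval $J\subset(0,T)$ put
\[
m_J(x)=\min_{t\in J}\rho(t,x),\qquad G_J=\{m_J>0\}.
\]
On almost every line $\ell$ the function $m_J$ has a continuous version. Its positivity set $O_J(\ell)$ is open. We call a measurable function on $G_J$ \emph{locally constant} if, on almost every line, it is almost everywhere constant on each interval in $O_J(\ell)$. The subsets of $G_J$ with locally constant indicator form a $\sigma$-algebra $\A_J$. Its atoms of positive measure will be called the \emph{components} of $G_J$. A locally constant function is almost everywhere constant on each component. Relations between sets are meant up to null sets.

\begin{lemma}\label{atoms}
The set $G_J$ is a countable union of components.
\end{lemma}

\begin{proof}
It suffices to show that every $A\in\A_J$ of positive measure contains an atom. Work in a chart which meets $A$ in positive measure. Let $E_n$ consist of those $x\in A$ for which the $d$ coordinate segments with centre $x$ and length $2/n$ lie in the chart, with $m_J\ge1/n$ almost everywhere on each of them. Almost every point of $A$ in the chart lies in some $E_n$. By the Lebesgue density theorem there are $n$ and a cube $P$ of side less than $1/n$ with $|P\setminus E_n|\le|P|/(2d+2)$.

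Choose $x,x'\in P$ independently and uniformly, and put
\[
x^k=(x_1',\dots,x_k',x_{k+1},\dots,x_d),\qquad0\le k\le d.
\]
Each $x^k$ is uniform in $P$. So with probability at least $\frac12$ they all lie in $E_n$. Let $(A_j)$ be a finite partition of $A$ in $\A_J$. The points $x^{k-1}$ and $x^k$ are independent uniform points on a uniformly chosen line in $P$. On the above event they therefore almost surely lie in one interval of $O_J(\ell)$, and in the same $A_j$. It follows that
\[
\sum_j\big(|A_j\cap P|/|P|\big)^2\ge\tfrac12 .
\]
So $|A_j|\ge|P|/2$ for some $j$. But a set without atoms has finite partitions into sets of arbitrarily small measure.
\end{proof}

\begin{lemma}\label{merge}
Let $t_0\in J$, let $\mu_{t_0}$ be connected, and put $J_n=J\cap[t_0-\frac1n,t_0+\frac1n]$. Then any two components $D,D'$ of $G_J$ lie in one component of $G_{J_n}$ for large $n$.
\end{lemma}

\begin{proof}
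If $J'\subset J$, then $G_J\subset G_{J'}$, and $A\cap G_J\in\A_J$ for all $A\in\A_{J'}$. By lemma \ref{atoms}, $D$ therefore lies in a unique component $D_n$ of $G_{J_n}$, and the sets $D_n$ increase. Let $A$ be their union.

On almost every line, a compact interval in $\{\rho(t_0,\cdot)>0\}$ lies in $O_{J_n}(\ell)$ for large $n$, by continuity on the slice. So $\one_A$ is almost everywhere constant on this interval. Lemma \ref{lines}(i) gives $\one_AR_{t_0}\in H^1$. Since $\mu_{t_0}(A)\ge\mu_{t_0}(D)>0$, we get $\mu_{t_0}(A)=1$. Hence some $D_n$ meets the atom $D'$ in positive measure, and so contains it.
\end{proof}

\begin{proof}[Proof of proposition \ref{glue}]
Consider a closed rectangle $[a,b]\times K\subset\{\rho>0\}$ with rational vertices in a slice. By \eqref{closed}, the distribution $v_z(t,\cdot)+\partial_z\int_a^tB\,dr$ on the interior of $K$ is the same for almost all $t\in[a,b]$. By Fubini's theorem there is a set $\T$ of full measure such that each $t\in\T$ is non-exceptional for all such rectangles in almost every slice. We also require that $\psi_t=R_t\theta_t$ exists for $t\in\T$. For $s\le t$ in $\T$ we then have, on almost every line,
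\[
v_z(t,\cdot)-v_z(s,\cdot)+\partial_z\int_s^tB\,dr=0\quad\text{on }O_{[s,t]}(\ell).
\]
Since $\partial_z\theta_t=iv_z(t,\cdot)\,\theta_t$, the function
\[
\kappa_{s,t}=\theta_t\,\bar\theta_s\exp\Big(i\int_s^tB\,dr\Big)
\]
is locally constant on $G_{[s,t]}$. On this set $\kappa_{s,t}=\kappa_{s,r}\kappa_{r,t}$ for $r\in\T\cap[s,t]$.

We claim that $\kappa_{s,t}$ is constant. Let $D,D'$ be components of $G_{[s,t]}$. For $a\le b$ in $\T\cap[s,t]$, let $q(a,b)$ be the quotient of the values of $\kappa_{a,b}$ on $D$ and on $D'$. By lemma \ref{merge}, every point of $[s,t]$ has a neighbourhood such that $q(a,b)=1$ whenever $a$ and $b$ lie in it. Now $q$ is multiplicative under subdivision, $[s,t]$ is compact, and $\T$ is dense. Hence $q(s,t)=1$, and the claim follows from lemma \ref{atoms}.

As $J$ shrinks to a given time $t_0$, the sets $G_J$ increase to $\{\rho_{t_0}>0\}$. So we can choose $J=[s_0,s_1]$ around $t_0$ with $s_0\in\T$ and $|G_J|>0$. For $t\in\T\cap J$ replace $\theta_t$ by $\bar\kappa_{s_0,t}\,\theta_t$. All the constants $\kappa_{s,t}$ with $s\le t$ in $\T\cap J$ then equal one. Fix a countable dense subset of $\T\cap J$ and define
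\[
\theta(t,x)=\theta_s(x)\exp\Big(-i\int_s^tB(r,x)\,dr\Big),
\]
where $s$ is any point of this subset such that $\rho(\cdot,x)>0$ on the closed interval between $s$ and $t$. For almost every $x$ this does not depend on $s$. The function $\theta$ is jointly measurable and solves $\partial_t\theta=-iB\theta$. For each $t\in\T\cap J$ it agrees with $\theta_t$ almost everywhere on $\{\rho_t>0\}$.
\end{proof}

\section{\normalsize\normalfont NEWTON'S LAW IN TERMS OF OPTIMAL MAPS}

The acceleration of a smooth curve $\gamma$ in a Riemannian manifold is the limit of $\tau^{-2}(\log_{\gamma_t}\gamma_{t+\tau}+\log_{\gamma_t}\gamma_{t-\tau})$ as $\tau\to0$. This expression makes sense in $\PM$ without any regularity. By McCANN's theorem \cite{Mc}, for absolutely continuous $\mu$ the optimal transport to $\nu$ is unique and is given by a map $\exp(\nabla\varphi)$, with $\varphi$ Lipschitz and semiconvex. We put $\log_\mu\nu=\nabla\varphi\in T_\mu$. Its norm is $d_\W(\mu,\nu)$.

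\begin{theorem}\label{metric}
Let $(\mu_t)$ be a finite energy curve with \eqref{A1}. Suppose that for all $0<t_1<t_2<T$
\begin{equation}\label{second}
\lim_{\tau\downarrow0}\int_{t_1}^{t_2}\Big\|\frac{\log_{\mu_t}\mu_{t+\tau}+\log_{\mu_t}\mu_{t-\tau}}{\tau^2}+\nabla^\W F(\mu_t)\Big\|_{L^2(\mu_t)}dt=0 .
\end{equation}
Then \eqref{A2} and \eqref{N} hold. In particular, if every $\mu_t$ is connected, the curve is represented by a solution of the Schr\"odinger equation.
\end{theorem}

The regularity comes from the remainder in the displacement convexity of the entropy $\Ent(\mu)=\int\rho\ln\rho\,dx$. This remainder has been used before to estimate derivatives of optimal maps, for instance by KOLESNIKOV \cite{Ko}.

\begin{lemma}\label{entropy}
There are constants $C_1,C$, depending only on $M$, with the following property. Let $\mu=\rho\,dx$ and $\nu$ have finite Fisher information, let $w=\log_\mu\nu$, and put
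\[
e(\mu,\nu)=\Ent(\nu)-\Ent(\mu)-\int\nabla\rho\cdot w\,dx+C_1d_\W^2(\mu,\nu).
\]
Then $e=e(\mu,\nu)\ge0$. The distribution $\Gamma=\nabla(\rho w)-\nabla\rho\otimes w$ satisfies, for all smooth $2$-tensors $Z$,
\[
|\langle\Gamma,Z\rangle|\le C\big(\sqrt e\,\|Z\|_{L^2(\mu)}+e\,\|Z\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Both entropies are finite by the Sobolev inequality. The distributional Hessian $\nabla^2\varphi$ is a measure which is bounded below by a multiple of $\Id\,dx$. Its absolutely continuous part is the Alexandrov Hessian $A$. Choose smooth $\rho_n\ge0$ with $\rho_n\to\rho$ in $W^{1,1}$. Since $w$ is bounded, $\rho_n\nabla^2\varphi\to\Gamma$ in distributions. By Fatou's lemma, $A\in L^1(\mu)$ and
\[
\Gamma=\rho A\,dx+\Sigma,
\]
where $\Sigma$ is a measure with values in the nonnegative symmetric tensors. Testing with $\Id$ gives
\begin{equation}\label{trace}
\int\tr A\,d\mu+\tr\Sigma(M)=-\int\nabla\rho\cdot w\,dx .
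\end{equation}

The Jacobian equation of \cite[proposition 4.1 and theorem 4.2]{CMS} states that, for $\mu$-almost every $x$ and $y=\exp_xw(x)$,
\[
\rho(x)=\frac{d\nu}{dx}(y)\,\det Y\,\det(S+A),\qquad S+A>0 .
\]
Here $Y$ is the differential of $\exp_x$ at $w(x)$, and $S$ is the Hessian of $\frac12\operatorname{dist}^2(\cdot,y)$ at $x$. The sectional curvature is bounded below, so comparison gives $\det Y\le\exp(C_2|w|^2)$ and $S\le(1+C_2|w|^2)\Id$. Put $N=A+C_2|w|^2\Id$. Then $\Id+N>0$ and
\[
\Ent(\nu)-\Ent(\mu)\ge-\int\ln\det(\Id+N)\,d\mu-C_2d_\W^2(\mu,\nu).
\]
Now $\tr N-\ln\det(\Id+N)\ge c\min(|N|^2,|N|)$ with $c=c(d)>0$. By \eqref{trace}, for large $C_1$,
\[
c\int\min(|N|^2,|N|)\,d\mu+\tr\Sigma(M)+d_\W^2(\mu,\nu)\le e .
\]
Thus $N\one_{\{|N|\le1\}}$ has norm at most $C\sqrt e$ in $L^2(\mu)$. The measure $\Gamma-\rho N\one_{\{|N|\le1\}}dx$ has total variation at most $Ce$.
\end{proof}

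\begin{proof}[Proof of theorem \ref{metric}]
Put $v_t^\pm=\pm\tau^{-1}\log_{\mu_t}\mu_{t\pm\tau}$ and $a_t^\tau=(v_t^+-v_t^-)/\tau$. For smooth $\phi$, Taylor's formula gives
\[
\int\phi\,d(\mu_{t\pm\tau}-\mu_t)=\pm\tau\int\nabla\phi\cdot v_t^\pm\,d\mu_t+O(\tau^2).
\]
Hence, for almost every $t$, $v_t^\pm\to v_t$ weakly in $T_{\mu_t}$. The norms converge to the metric speed $\|v_t\|_{L^2(\mu_t)}$, and they are uniformly bounded. So $v^\pm\to v$ in $L^2(d\mu_t\,dt)$, locally in time, as in \cite[proposition 8.4.6]{AGS}.

Let $g_\tau$ be the geodesic flow. The optimal map from $\mu_{t+\tau}$ to $\mu_t$ is the inverse of that from $\mu_t$ to $\mu_{t+\tau}$, and it uses the same geodesics. So $\int\beta(v^-_{t+\tau})\,d\mu_{t+\tau}=\int\beta(g_\tau v_t^+)\,d\mu_t$. The forward difference quotient of $t\mapsto\int\beta(v_t^-)\,d\mu_t$ is therefore
\[
\int\frac{\beta(g_\tau v_t^+)-\beta(v_t^+)}\tau\,d\mu_t+\int\!\!\int_0^1\partial\beta\big(v_t^-+r(v_t^+-v_t^-)\big)\cdot a_t^\tau\,dr\,d\mu_t .
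\]
Since $(\beta\circ g_\tau-\beta)/\tau\to\Geo\beta$ uniformly, \eqref{second} gives \eqref{N} in the limit.

The inequality $e\ge0$ and the bound on $I(\mu_t)$ show that $E(t)=\Ent(\mu_t)$ is Lipschitz. Hence
\[
\int_{t_1}^{t_2}\big(E(t+\tau)+E(t-\tau)-2E(t)\big)\,dt\le2\Lip(E)\,\tau^2 .
\]
Also $|\int\nabla\rho_t\cdot a_t^\tau\,dx|\le\sqrt{I(\mu_t)}\,\|a_t^\tau\|_{L^2(\mu_t)}$. By \eqref{second} and \eqref{A1},
\[
\limsup_{\tau\downarrow0}\frac1{\tau^2}\int_{t_1}^{t_2}\big(e(\mu_t,\mu_{t+\tau})+e(\mu_t,\mu_{t-\tau})\big)\,dt\le C_0,
\]
with $C_0$ independent of $t_1,t_2$. Let $Z$ be smooth with compact support in $Q$. Apply lemma \ref{entropy} to $(\mu_t,\mu_{t+\tau})$, divide by $\tau$, integrate in time, and let $\tau\downarrow0$. This gives
\[
\big|\langle\nabla(\rho v)-\nabla\rho\otimes v,Z\rangle\big|\le C\sqrt{C_0}\,\|Z\|_{L^2(d\mu_t\,dt)} .
\]
As $\nabla\rho\otimes v\in L^1(Q)$, the Riesz representation theorem yields \eqref{A2}.
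\end{proof}

\begin{remark}
We do not know whether every admissible solution of \eqref{N} satisfies \eqref{second}.
\end{remark}

\section{\normalsize\normalfont THE ROLE OF CONNECTEDNESS}

A Lipschitz velocity field transports the set $\{\rho>0\}$ without changing its topology. In this case no assumption of connectedness is needed.

\begin{theorem}\label{regular}
Let $(\mu_t)$ be a finite energy curve with \eqref{A1} which solves Newton's law. Suppose that $v_t$ has a Lipschitz version on $M$ with $\int_0^T\Lip(v_t)\,dt<\infty$. Then $(\mu_t)$ is represented by a solution of the Schr\"odinger equation.
\end{theorem}

\begin{proof}
The norm $\|v_t\|_\infty\le\|v_t\|_{L^2(\mu_t)}+\operatorname{diam}(M)\Lip(v_t)$ is integrable. So the flow $X_t$ of $v$ with $X_{t_0}=\mathrm{id}$ is uniformly bi-Lipschitz, and it pushes $\mu_{t_0}$ to $\mu_t$. Let a hat denote composition with $X_t$, and let $\nabla_t$ be the covariant derivative along trajectories. Along almost every trajectory,
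\[
\hat R_t=R_{t_0}\exp\Big(-\frac12\int_{t_0}^t\widehat{\dv v}\,dr\Big),\qquad\nabla_t\,\partial_zX_t=\nabla_{\partial_zX_t}v_t .
\]
In particular $\hat R_t\in H^1$ is uniformly comparable to $R_{t_0}$.

Test \eqref{kinetic} with functions $\eta(t)\,\phi\circ X_t^{-1}$, and let $\beta$ run through \eqref{betan}. This shows that along $\mu_{t_0}$-almost every trajectory $\hat v$ has an absolutely continuous version, with $\nabla_t\hat v=-\widehat{\nabla U}$. We choose $t_0$ so that this version equals $v_{t_0}\in T_{\mu_{t_0}}$ at time $t_0$; almost every time will do. With $L=\frac12|v|^2-U$ we obtain Kelvin's identity
\[
\partial_t(\hat v\cdot\partial_zX_t)=\partial_z\hat L .
\]
The chain rule for $\hat U$ is valid because $\rho$ and $\rho U$ lie in $W^{1,1}$. By lemma \ref{slope}, $\hat L$ and $\nabla\hat L$ are integrable on $(0,T)\times\{R_{t_0}\ge\eps\}$ for every $\eps>0$.

Let $R_{t_0}\theta_{t_0}$ be a wave function of $(\mu_{t_0},v_{t_0})$, and define $\theta$ by
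\[
\hat\theta_t=\theta_{t_0}\exp\Big(i\int_{t_0}^t\hat L\,dr\Big).
\]
Kelvin's identity gives $\partial_z\hat\theta_t=i(\hat v\cdot\partial_zX_t)\,\hat\theta_t$ for almost every $t$. By lemma \ref{lines}(i), $\hat R_t\hat\theta_t\in H^1$. Composing with $X_t^{-1}$, we see that $R_t\theta_t$ is a wave function of $(\mu_t,v_t)$.

For $u=h(R)\theta$, differentiation along trajectories and a change of variables give
\[
\partial_tu+v\cdot\nabla u=\theta\big(-\tfrac12h'R\dv v+ihL\big)
\]
in distributions. By \eqref{Rt} and \eqref{lapl} this is \eqref{ut}. Formula \eqref{lapl} and the limit $\eps\to0$ in step 3 need only $R\nabla v\in L^1(Q)$ in place of \eqref{A2}. So $R\theta$ solves \eqref{schr} on $(0,T)$.
\end{proof}

The next result shows that theorems \ref{main}, \ref{metric} and \ref{regular} fail without their hypotheses on connectedness or on $\Lip(v_t)$. We use the phase shift of \cite{Wa2,MS}. The additional point is that at a zero of order four the shifted curve still solves Newton's law in the strong sense \eqref{second}.

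\begin{theorem}\label{example}
Let $M=\R/2\pi\mathbb Z$ and $V=0$. There is a finite energy curve $(\mu_t)_{|t|<t_*}$ which satisfies \eqref{second} and is not the density of any $L^2$ solution of \eqref{schr}. For all $t\ne0$ it satisfies
\[
0<\rho_t\in C^3(M),\qquad|\partial F|(\mu_t)\le C,\qquad\Lip(v_t)\le C/|t| .
\]
For $t\le0$ it agrees with a curve which has the same regularity, satisfies \eqref{second}, and is represented by a solution of \eqref{schr}.
\end{theorem}

\begin{proof}
We omit the normalizing constant. Let $g=\one_{(0,\pi)}\sin^4x$ and $\Phi_t=e^{it\Delta/2}g$. Put
\[
\Psi(t,x)=\Phi(t,x)+\Phi(t,x+\pi)=\tfrac18\big(3-4e^{-2it}\cos2x+e^{-8it}\cos4x\big)
\]
and $\Psi^\alpha=\Psi+(e^{i\alpha}-1)\Phi$. Let $\rho_t=|\Psi_t|^2$ for $t\le0$ and $\rho_t=|\Psi_t^\alpha|^2$ for $t\ge0$. At $t=0$ both functions have density $\sin^8x$ and zero current. The curve has finite energy. We shall take $\alpha\ne0$ small; the second curve in the statement is the one with $\alpha=0$.

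\emph{Estimates.} Put $\delta=|\sin x|+|t|^{1/2}$. We claim that
\begin{equation}\label{Phi}
|\partial_x^k\Phi|\le C\delta^{4-k}\qquad(0\le k\le3,\ |t|\le1).
\end{equation}
This is clear at $t=0$. Since $g^{(4)}$ has bounded variation, the Fourier coefficients of $g$ are $O(|n|^{-5})$, and the partial Fourier sums $S_Ng^{(4)}$ are uniformly bounded. Splitting the Fourier series at $N=|t|^{-1/2}$ gives
\[
\partial_x^3\Phi-g'''=O(|t|^{1/2}),\qquad\partial_x^2\Phi-g''=\tfrac{it}2S_Ng^{(4)}+O(|t|)=O(|t|).
\]
This proves \eqref{Phi} for $k=2,3$. The cases $k=0,1$ follow by integrating $\partial_t\partial_x^k\Phi=\frac i2\partial_x^{k+2}\Phi$ in time.

Near $(0,0)$ we have $\Psi=x^4+6itx^2-3t^2+O(\delta^6)$. The polynomial has squared modulus $x^8+30t^2x^4+9t^4$. By $\pi$-periodicity and compactness, $|\Psi|\ge c\delta^4$ for $|t|<t_*$, if $t_*$ is small. Fix $\alpha$ so small that $|\Psi^\alpha-\Psi|\le|\Psi|/2$. Then the $k$-th derivatives in $x$ of $\ln\Psi$ and $\ln\Psi^\alpha$ are $O(\delta^{-k})$ for $1\le k\le3$. Let $v$ be the imaginary part of $\partial_x\ln\Psi$ for $t\le0$, and of $\partial_x\ln\Psi^\alpha$ for $t\ge0$. We obtain
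\[
|\partial_xv|\le C\delta^{-2}\le C/|t|,\qquad R\,|\partial_xU|\le C\delta .
\]
By lemma \ref{slope} the slope is bounded for $t\ne0$. For such $t$ the function $\Psi_t$ is even, so it has winding number zero. The same then holds for $\Psi_t^\alpha$. Thus $v_t$ is a gradient, and it is the velocity of the curve.

\emph{Newton's law.} All $\mu_t$ are invariant under $x\mapsto\pi-x$. Folding the circle by this reflection does not increase distances. So the optimal maps between the $\mu_t$ are the monotone maps on $[-\frac\pi2,\frac\pi2]$ and on its mirror image. Let $X_t(q)$, $0<q<1$, be the quantile function of $2\mu_t$ on this interval. Then
\[
(\log_{\mu_t}\mu_s)(X_t(q))=X_s(q)-X_t(q).
\]
For all $q$ but one, the path $X_t(q)$ stays in $\{\rho>0\}$, where $v$ is continuous. So it is $C^1$, with $\dot X=v(t,X)$. For $t\ne0$ the Schr\"odinger equation gives $\partial_tv+v\partial_xv=-\partial_xU$ classically. Hence $\ddot X=-\partial_xU(t,X)$ in distributions on $(-t_*,t_*)$, and $\ddot X$ is bounded in $L^2(dq)$. The second difference quotients of $X$ are mollifications of $\ddot X$ in time. They converge to $\ddot X$ in $L^1_{\rm loc}(dt;L^2(dq))$, which is \eqref{second}.

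\emph{The curve is not a Schr\"odinger density.} Consider an $L^2$ solution with initial Fourier coefficients $a_k$. The $n$-th Fourier coefficient of its density is
\begin{equation}\label{fourier}
e^{-in^2t/2}\sum_ka_{k+n}\bar a_k\,e^{-iknt}.
\end{equation}
The sum has period $2\pi/|n|$ in $t$. Suppose that this density is $\rho_t$, and let $|n|>\max(8,2\pi/t_*)$. The coefficient vanishes on $(-t_*,0)$, and hence for all $t$. So the $n$-th coefficient of $|\Psi^\alpha_t|^2$ vanishes on $(0,t_*)$. By \eqref{fourier}, the Fourier coefficients $b_k$ of $\Psi_0^\alpha$ satisfy $b_{k+n}\bar b_k=0$ for all $k$ and all such $n$. Thus $\Psi_0^\alpha$ is a trigonometric polynomial. This is impossible, since its fourth derivative jumps at $0$.
\end{proof}

\section{\normalsize\normalfont THE MADELUNG FLOW WITH VORTICES}

We now drop the requirement $v_t\in T_{\mu_t}$ and use the weak form of the Madelung equations from \cite{GM,AM}:
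\begin{equation}\label{qhd}
\begin{split}
&\partial_t\rho+\dv(\rho v)=0,\\
&\partial_t(\rho v)+\dv(\rho\,v\otimes v+\nabla R\otimes\nabla R)+\rho\nabla V=\tfrac14\nabla\Delta\rho .
\end{split}
\end{equation}
Quantization of circulation must now be imposed \cite{Wa1}. We do so by asking for a wave function at almost every time, with no continuity or differentiability in $t$.

\begin{theorem}\label{vortex}
Let $\Phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ with $\|\Phi_t\|_{L^2}=1$. Suppose that $\rho=|\Phi|^2$ and $\rho v=\im(\bar\Phi\nabla\Phi)$ solve \eqref{qhd} in distributions. Suppose also that the continuous curve $\mu_t=\rho_t\,dx$ consists of connected measures. Then there is a solution $\Psi\in C(\R;H^2)$ of \eqref{schr} such that $\Phi_t=c_t\Psi_t$ for almost every $t$, with constants $|c_t|=1$.
\end{theorem}

\begin{proof}
We have $\partial_t\rho=-\im(\bar\Phi\Delta\Phi)\in L^1(Q)$, and $I(\mu_t)$ is bounded by lower semicontinuity. For $f=\sqrt{1+\rho}$,
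\[
|\partial_tf|+|\nabla f|+|\nabla^2f|\le C\big(|\nabla\Phi|+|\nabla^2\Phi|+|\nabla\Phi|^2\big).
\]
Since $|\nabla\Phi|^2\in L^1(0,T;W^{1,1})$, lemma \ref{slices} applies. Define $B=\re(\bar\Phi\Ham\Phi)/\rho$. Then
\begin{equation}\label{polar}
\bar\Phi\,\Ham\Phi=\rho B+\tfrac i2\partial_t\rho,\qquad\bar\Phi\,\nabla\Phi=\tfrac12\nabla\rho+i\rho v .
\end{equation}
The tensor in \eqref{qhd} is $\re(\nabla\bar\Phi\otimes\nabla\Phi)$. Its divergence is $\re(\Delta\bar\Phi\,\nabla\Phi)+\frac12\nabla|\nabla\Phi|^2$. So the second equation reads
\[
\partial_t(\rho v)+\nabla(\rho B)=2\re\big(\overline{\Ham\Phi}\,\nabla\Phi\big)\in L^1(Q).
\]
By \eqref{polar} the right side equals $v\,\partial_t\rho+B\nabla\rho$. Each component of this equation involves only one space derivative. Hence, on almost every slice,
\[
\partial_t(\rho v_z)+\partial_z(\rho B)=v_z\,\partial_t\rho+B\,\partial_z\rho .
\]
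On the open subset $\{\rho>0\}$ of almost every slice, $\rho$ is continuous and in $H^1_{\rm loc}$, and $v_z,B\in L^2_{\rm loc}$. By mollification we may test with $\phi/\rho$, for $\phi\in C_c^\infty(\{\rho>0\})$. This gives \eqref{closed}.

Near any given time let $\Psi=R\theta$ be as in proposition \ref{glue}. For almost every $x$ the function $\Psi(\cdot,x)$ is continuous. Where it is not zero, \eqref{polar} gives
\[
\partial_t\Psi=\theta\,(\partial_tR-iRB)=-i\Ham\Psi .
\]
By (AC), $\partial_t\Psi=-i\one_{\{\rho>0\}}\Ham\Psi$ in distributions. The first and second derivatives of an $H^2$ function vanish almost everywhere on its zero set. So $\Psi$ solves \eqref{schr}. These local solutions are patched as in step 3 of the proof of theorem \ref{main}.
\end{proof}

\begin{remark}
Some regularity is necessary. On the circle let $V=0$ and $\Phi=\pi^{-1/2}|\sin(x/2)|$, independent of $t$. The density is smooth and connected, and \eqref{qhd} holds with $v=0$. The first Fourier coefficient of $\rho$ is a nonzero constant, which \eqref{fourier} excludes for $T>2\pi$. Since $\Phi\in H^s$ for all $s<3/2$, the space $H^2$ in theorem \ref{vortex} cannot be replaced by any of these. We do not settle the range $3/2\le s<2$. In this example $U$ is constant on $\{\rho>0\}$, but the slope is infinite by lemma \ref{slope}. So \eqref{A1} cannot be replaced by a bound on the pointwise force $\nabla U$.
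\end{remark}

\section{\normalsize\normalfont APPENDIX -- CALCULUS FOR NONSMOOTH DENSITIES}

\textit{Differentiation along lines.}\smallskip

Fix a finite atlas of open coordinate cubes whose charts extend smoothly to the closures. A \emph{line} is a maximal segment parallel to a coordinate axis in one of the cubes. ``Almost every line'' refers to Lebesgue measure in the other $d-1$ coordinates. A function in $L^p$ lies in $W^{1,p}$ if and only if it has absolutely continuous versions on almost all lines, with derivatives in $L^p(M)$. The properties of lines that we use can be expressed by countably many integral identities, so Fubini's theorem applies to them. We often use the following elementary fact.

\begin{quote}
(AC) Let $u$ be continuous on an interval and zero outside an open set $O$. If $u$ is locally absolutely continuous on $O$ with $u'\in L^1(O)$, then $u$ is absolutely continuous, with derivative $\one_Ou'$.
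\end{quote}

Let $0\le R\in H^1$. On almost every line $R$ is continuous, so $\{R>0\}$ is open there. A function or tensor field $u$ is \emph{differentiable on $\{R>0\}$} if, on almost every line, it has a locally absolutely continuous version on this open set. This defines $\nabla u$ almost everywhere on $\{R>0\}$, and the product and chain rules hold. For example, $u$ is differentiable on $\{R>0\}$ if $Ru$ or $\rho u$ lies in $W^{1,1}$.

\begin{lemma}\label{lines}
Let $u$ be differentiable on $\{R>0\}$, and let $u,\nabla u\in L^p(M)$ after extension by zero. Then $u\in W^{1,p}$, with weak derivative $\nabla u$, in each of the following cases.
\begin{enumerate}
\item[(i)] $|u|\le C(R+R^2)$, or $u=0$ on $\{R<\eps\}$ for some $\eps>0$.
\item[(ii)] $|u||\nabla R|/R\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $u$ is continuous on almost every line, and (AC) applies. In case (ii) apply (i), with $p=1$, to $\chi(R/\eps)u$, where $\chi$ is the cutoff of step 3. The term containing $\chi'$ is at most $C\one_{\{\eps\le R\le2\eps\}}|u||\nabla R|/R$. It tends to zero in $L^1$.
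\end{proof}

\textit{Velocity, slope and gradient.}\smallskip

The tangent space $T_\mu$ is the closure of $\{\nabla\phi:\phi\in C^\infty(M)\}$ in $L^2(\mu)$. A Lipschitz curve in $\PM$ has a velocity $v_t\in T_{\mu_t}$, unique for almost every $t$, with $\partial_t\mu+\dv(v\mu)=0$. Its norm is the metric speed; see \cite[chapter 8]{AGS}, and \cite{Er} for manifolds. At a measure with $F(\mu)<\infty$ the slope is
\[
|\partial F|(\mu)=\limsup_{\nu\to\mu}\frac{(F(\mu)-F(\nu))^+}{d_\W(\mu,\nu)} .
\]
The gradient $\nabla^\W F(\mu)\in L^2(\mu)$ is defined by
\[
\frac d{ds}\Big|_{s=0}F(\mu^Z_s)=\int\nabla^\W F(\mu)\cdot Z\,d\mu
\]
for all smooth vector fields $Z$, where $\mu_s^Z$ is the push forward of $\mu$ by the flow of $Z$. In the Euclidean case the next lemma is essentially due to GIANAZZA--SAVAR\'E--TOSCANI \cite{GST}, whose heat flow argument we follow.

\begin{lemma}\label{slope}
If $F(\mu)$ and $|\partial F|(\mu)$ are finite, then $R\in H^2$ and
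\[
\int\Big(|\nabla^2R|^2+\frac{|\nabla R|^4}{R^2}\Big)dx\le C\Big(1+I(\mu)+\sqrt{I(\mu)}\,|\partial F|(\mu)\Big).
\]
Moreover $\rho U\in W^{1,1}$, the gradient exists and equals $\nabla U$, and $\|\nabla U\|_{L^2(\mu)}\le|\partial F|(\mu)$. Every $\mu$ with $0<\rho\in C^3$ has finite slope, equal to $\|\nabla U\|_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
Let $\Ric\ge-K$ with $K\ge0$. Put $\rho_s=e^{s\Delta}\rho$, $l=\ln\rho_s$ and $D_s=\int|\nabla^2l|^2d\mu_s$. We use the standard facts \cite{BGL}
\[
I(\mu_s)\le e^{2Ks}I(\mu),\qquad\frac d{ds}I(\mu_s)\le-2D_s+2KI(\mu_s).
\]
The heat flow has velocity $-\nabla l$, so $d_\W(\mu,\mu_s)\le se^{Ks}\sqrt{I(\mu)}$. Integrating in $s$ and using the definition of the slope, we get
\[
\liminf_{s\downarrow0}D_s\le4\big(|\partial F|(\mu)+\|\nabla V\|_\infty\big)\sqrt{I(\mu)}+KI(\mu).
\]
Integration by parts gives
\[
\int|\nabla l|^4d\mu_s=-\int\big(|\nabla l|^2\Delta l+2\nabla^2l(\nabla l,\nabla l)\big)d\mu_s,
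\]
so that $\int|\nabla l|^4d\mu_s\le(\sqrt d+2)^2D_s$. Also $\nabla^2R_s=R_s(\frac12\nabla^2l+\frac14\nabla l\otimes\nabla l)$. Thus $\|\nabla^2R_s\|_{L^2}^2+\|\nabla\sqrt{R_s}\|_{L^4}^4\le CD_s$. The estimate follows by weak lower semicontinuity.

Since $R\in H^2$, the square root of the density of $\mu_s^Z$ is differentiable in $H^1$ at $s=0$. Its derivative is $-Z\cdot\nabla R-\frac12R\dv Z$. As $F(\mu)=\int R\,\Ham R\,dx$,
\[
\frac d{ds}\Big|_{s=0}F(\mu_s^Z)=-\int\big(U\nabla\rho\cdot Z+\rho U\dv Z\big)\,dx .
\]
Because $d_\W(\mu,\mu_s^Z)\le|s|\,\|Z\|_{L^2(\mu)}+o(s)$, this is at most $|\partial F|(\mu)\|Z\|_{L^2(\mu)}$ in modulus. So it is represented by some $\xi\in L^2(\mu)$, and $\nabla(\rho U)=U\nabla\rho+\rho\,\xi\in L^1$. Hence $\xi=\nabla U$.

Finally let $0<\rho\in C^3$. For $\nu=\tilde R^2dx$ with $\tilde R\in H^1$ we have $F(\nu)=\int U\,d\nu+\frac12\int|\nabla(\tilde R/R)|^2d\mu$. Since $U\in C^1$,
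\[
F(\mu)-F(\nu)\le\int U\,d(\mu-\nu)\le\big(\|\nabla U\|_{L^2(\mu)}+o(1)\big)\,d_\W(\mu,\nu).\qedhere
\]
\end{proof}

\textit{Wave functions.}\smallskip

By lemma \ref{lines}(i), $\psi=R\theta$ with $|\theta|=1$ is a wave function of $(\mu,v)$ if and only if $\theta$ is differentiable on $\{R>0\}$ with $\nabla\theta=iv\theta$. For general $v\in L^2(\mu)$ the existence of $\psi$ is delicate \cite{AMZ2,Bi}. For tangent vectors it is simple.

\begin{lemma}\label{lift}
Let $I(\mu)<\infty$ and $v\in L^2(\mu)$. If $v\in T_\mu$, then $(\mu,v)$ has a wave function. If $\mu$ is connected, then any two wave functions of $(\mu,v)$ differ by a constant factor.
\end{lemma}

\begin{proof}
Let $\nabla\phi_n\to v$ in $L^2(\mu)$. The functions $\psi_n=Re^{i\phi_n}$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. So we can pass to the limit in $|\psi_n|=R$ and in $\im(\bar\psi_n\nabla\psi_n)=\rho\nabla\phi_n$.

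If $R\theta$ and $R\theta'$ are two wave functions, then $\nabla(\theta'\bar\theta)=0$ on $\{R>0\}$. By lemma \ref{lines}(i), $\one_{\{\theta'\bar\theta\in E\}}R\in H^1$ for every Borel set $E\subset\mathbb C$. For connected $\mu$ it follows that $\theta'\bar\theta$ is constant $\mu$-almost everywhere.
\end{proof}

\renewcommand{\refname}{\normalsize\normalfont REFERENCES}
\end{document}
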